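\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[hidelinks]{hyperref}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\sss}{\subsubsection{}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Jet}{\mathscr{J}}
\newcommand{\Loop}{\mathscr{L}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\ck}{\check{\kappa}}
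\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ffr}{\mathrm{ffr}}
\newcommand{\Ffr}{\mathrm{Ffr}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\CDO}{\mathrm{CDO}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\hgt}{ht}

\title[Affine centers in odd characteristic]{Centers of affine Kac--Moody algebras at noncritical level in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group in characteristic $p>2$, and let $\kappa$ be a nondegenerate level. We identify the Harish-Chandra centers of the affine vertex algebra and of the completed enveloping algebra with the algebras of functions on $(\ck^p-\ck)$-opers on the Frobenius twisted disc and punctured disc. Dhillon and Losev proved this for $p$ larger than the Coxeter number and, for the enveloping algebra, only for elements of finite PBW degree.

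If $p$ is good and prime to the order of $\pi_1([G,G])$, we determine the entire center of both algebras at every nondegenerate level. The analog of Veldkamp's theorem holds if and only if $\kappa^p-\kappa$ is nondegenerate. These results confirm two expectations of Dhillon and Losev.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

\sss The subject of this paper is the center of an affine Kac--Moody algebra in positive characteristic, away from the critical level. We fix notation, recall what is known, and then state the results, Theorems \ref{T:HC} and \ref{T:center}.

\sss Let $k$ be an algebraically closed field of characteristic $p>2$. Let $G$ be a connected reductive group over $k$, with Lie algebra $\g$, Cartan subalgebra $\h$, Weyl group $W$ and Langlands dual group $\check G$. We write $\Jet$ and $\Loop$ for arcs and loops, and $\D$, $\D^\times$ for the formal disc and punctured disc with coordinate $t$. Their Frobenius twists have coordinate $s=t^p$.

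By a \emph{level} we mean a $k$-linear combination of reductions of invariant symmetric bilinear forms on $\g_{\Z[1/2]}$. Let $U_\kappa(\hat\g)$ be the enveloping algebra of the affine Lie algebra with cocycle $\kappa-\frac12\kappa_\g$, where $\kappa_\g$ is the Killing form, and with the central element set to $1$. So the critical level is $\kappa=0$. For $m\geqslant0$ put
$$V_m=V_m(\g):=U_\kappa(\hat\g)/U_\kappa(\hat\g)\,t^m\g[[t]].$$
Then $V_0=V_\kappa(\g)$ is the affine vertex algebra, and $\tU_\kappa(\hat\g)=\varprojlim V_m$ is the completed enveloping algebra.

The centers of these algebras contain the \emph{Harish-Chandra centers} $V_\kappa(\g)^{\Jet G}$ and $\tU_\kappa(\hat\g)^{\Loop G}$. They also contain the \emph{$p$-centers}, generated by the elements $y_n^p-(y^{[p]})_{pn}$, where $y\in\g$ and $y_n=yt^n$.

Throughout the paper $\kappa$ is nondegenerate. The dual level $\ck$ for $\check G$ is inverse to $\kappa$ on the Cartan subalgebras. We write $\kappa^p$ for the form obtained by raising the entries of $\kappa$ in an $\F_p$-basis to the $p$th power.

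\sss At the critical level the center is described in characteristic $0$ by the theorem of Feigin and Frenkel \cite{FF}. Arakawa, Topley and Villarreal \cite{ATV} treated the critical vertex algebra in large enough characteristic. They showed that its center is the tensor product of the $p$-center and the Harish-Chandra center over their intersection, as in Veldkamp's theorem \cite{V} for $U(\g)$. They also found a central element outside the $p$-center at noncritical levels, for $\mathfrak{sl}_2$ and $p=3$, disproving a conjecture from \cite{AW}.

The closest earlier work is that of Dhillon and Losev \cite{DL}. They assume that $p$ exceeds the Coxeter numbers of the simple factors of $G$. They identify $V_\kappa(\g)^{\Jet G}$ with the functions on $(\ck^p-\ck)$-opers on $\D^{(1)}$, and prove a similar result for the elements of finite PBW degree in $\tU_\kappa(\hat\g)^{\Loop G}$, see \cite[Theorem 1.1.1]{DL}. In \cite[\S1.1.9]{DL} they state two expectations. The first is that these elements are dense in $\tU_\kappa(\hat\g)^{\Loop G}$. The second is that Veldkamp's theorem has an analog at non-integral levels.

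\sss Our first theorem removes the bound on $p$ and the restriction to finite degree. Opers are recalled in Section \ref{SS:opers}.

\begin{Thm}\label{T:HC}
For every $p>2$ and every nondegenerate level $\kappa$ there are an $\Aut(\D)$-equivariant isomorphism of algebras and an $\Aut(\D^\times)$-equivariant isomorphism of topological algebras
$$V_\kappa(\g)^{\Jet G}\simeq k\big[\Op_{\check G}(\D^{(1)})_{\ck^p-\ck}\big],\qquad
\tU_\kappa(\hat\g)^{\Loop G}\simeq k\big[\Op_{\check G}(\D^{\times(1)})_{\ck^p-\ck}\big].$$
\end{Thm}

For example, the theorem covers $\mathrm{GL}_n$ and $E_8$ for all odd $p$, where \cite{DL} needs $p>n$ and $p>30$, respectively. At bad primes the opers form a stack, and the right hand sides are its global functions. The density statement is Corollary \ref{C:gens}.

\sss To describe the entire center we assume:
\begin{equation}\label{eq:good}
\text{$p$ is good for $G$ and does not divide the order of $\pi_1([G,G])$.}
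\end{equation}
This holds in the setting of \cite{DL}, for $\mathrm{GL}_n$, and for all very good odd primes. Then $k[\g^*]^G=k[\h^*]^W$ has free homogeneous generators $f_1,\dots,f_r$, of degrees $d_1,\dots,d_r$. Let $q_j\in k[\g^*]^G$ be the invariant of degree $p(d_j-1)+1$ given on $\h^*$ by
$$q_j(b)=\langle df_j(\Fr\,b),b\rangle,$$
where $\Fr$ raises $\F_p$-coordinates to the $p$th power. Let $q_{j,n}$ be the function that sends $x(t)\in\g^*(\!(t)\!)$ to the coefficient of $t^{pn+p-1}$ in $q_j(x(t))$.

Let $Z_m$ be the image of $Z(\tU_\kappa(\hat\g))$ in $V_m$. Then $Z(\tU_\kappa(\hat\g))=\varprojlim Z_m$, and $Z_0$ is the center of $V_\kappa(\g)$, because the modes of a central vector are central. Let $Z_{\Fr}\subset Z_0$ be the $p$-center. A monomial is \emph{restricted} if all its exponents are less than $p$.

\begin{Thm}\label{T:center}
Suppose that \eqref{eq:good} holds and $\kappa$ is nondegenerate.
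\begin{enumerate}
\item There are elements $D_{j,n}\in Z(\tU_\kappa(\hat\g))$, $1\leqslant j\leqslant r$, $n\in\Z$, with the following property. For every $m\geqslant0$ divisible by $p$, the algebra $Z_m$ is free over the image of the $p$-center. A basis is given by the restricted monomials in the $D_{j,n}$ with $n\geqslant-m(d_j-1)-m/p$, and the symbol of such $D_{j,n}$ is $q_{j,n}$.
\item If $\kappa^p-\kappa$ is nondegenerate, then multiplication is an isomorphism
$$Z_{\Fr}\otimes_{Z_{\Fr}^{\Jet G}}V_\kappa(\g)^{\Jet G}\xrightarrow{\ \sim\ }Z(V_\kappa(\g)),$$
and the $p$-center and the Harish-Chandra center generate a dense subalgebra of $Z(\tU_\kappa(\hat\g))$.
\item If $\kappa^p-\kappa$ is degenerate, then the map in (2) is not surjective and the subalgebra in (2) is not dense.
\end{enumerate}
\end{Thm}

For simple $G$, the condition in (2) says that $\kappa$ is not integral. For $\mathfrak{sl}_2$ and $p=3$, the element found in \cite{ATV} has symbol proportional to $q_{1,0}$.

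We do not treat $p=2$, and we do not determine the entire center when \eqref{eq:good} fails.

\subsection{Approach of this paper}

\sss As in \cite{FF} and \cite{DL}, we use free field realizations to compare $G$ with its Levi subgroups of semisimple rank one. The difficulty is to show that an element allowed by all of these subgroups comes from $G$. In \cite{DL} this is done with Verma modules and intertwining functors. We prove instead that $V_\kappa(\g)$ itself is the intersection of its parabolic free field algebras (Theorem \ref{T:intersection}).

At generic level in characteristic $0$, this is a form of the description of $V_\kappa(\g)$ by screening operators, cf.\ \cite[Ch.~7]{F}. Our proof passes to symbols, where the statement becomes Galois descent along Grothendieck resolutions. It adapts the \'etale argument used in \cite[\S10.3]{DL} for arcs of $\h/W$. The same proof applies to each $V_m$, which gives access to the whole completion. It also applies to opers, without a Kostant slice.

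\sss For the entire center, we bound the symbols of central elements by a condition on their differentials. The bound is attained by differences of Harish-Chandra and $p$-central elements with equal symbols. The commutative algebra here follows the use of Skryabin's theorem \cite{S} in \cite{ATV}.

From \cite{DL} we use the free field realizations and one invariant vector for $\mathfrak{sl}_2$. We do not use its main theorem.

\subsection{Organization of the paper}
Section \ref{S:prelim} contains preliminaries. Section \ref{S:intersection} proves the intersection theorem and its counterpart for opers. Theorem \ref{T:HC} is proved in Section \ref{S:HC}, and Theorem \ref{T:center} in Section \ref{S:center}.

\section{Free field realizations}\label{S:prelim}

\subsection{Levels and roots}

Fix a Borel subgroup $B=H\ltimes N$ and simple roots $\alpha_i$, $i\in I$. Let $P_i\supset B$ be the corresponding minimal parabolics and $L_i\supset H$ their Levi subgroups. A superscript ``$-$'' denotes an opposite subgroup or subalgebra.

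On $\h$ we have $\kappa(\check\alpha,\cdot)=c_\alpha\alpha$, where $c_\alpha=\kappa(e_\alpha,e_{-\alpha})\neq0$ depends only on the $W$-orbit of $\alpha$. Lifting $\kappa$ to the Witt vectors and inverting it on the Cartan subalgebra, we see that $\ck$ is a nondegenerate level for $\check G$, with constants $c_\alpha^{-1}$.

\begin{Lem}\label{L:roots}
If $\alpha\neq\pm\beta$ are roots, then $\alpha,\beta$ are linearly independent in $\h^*$, and $\check\alpha,\check\beta$ are linearly independent in $\h$.
\end{Lem}

\begin{proof}
The two claims are equivalent via $\kappa$. The matrix of pairings of $\alpha,\beta$ with $\check\alpha,\check\beta$ has determinant $4-\langle\alpha,\check\beta\rangle\langle\beta,\check\alpha\rangle\in\{1,2,3,4\}$. So a dependence forces $p=3$ and, after changing the sign of $\beta$ if necessary, $\langle\alpha,\check\beta\rangle=\langle\beta,\check\alpha\rangle=-1$. Then $\check\alpha=\check\beta$ in $\h$. Hence $x=(\check\alpha-\check\beta)/3$ is a cocharacter, with $\alpha(x)=1$ and $\beta(x)=-1$. Since $\alpha$ and $\beta$ are conjugate, we get $c_\alpha=\kappa(\check\alpha,x)=\kappa(\check\beta,x)=-c_\alpha$, a contradiction.
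\end{proof}

\subsection{The modules $V_m$}

The words \emph{degree} and \emph{symbol} refer to the PBW filtration unless stated otherwise. The \emph{energy} of $y_n$ is $-n$. We write $z_m$ for the image of $z\in\tU_\kappa(\hat\g)$ in $V_m$.

The adjoint action makes $V_m$ a rational $\Jet G$-module. We have $\gr V_m=k[t^{-m}\g^*[[t]]]$, where $y_n$ is the coefficient of $t^{-n-1}$ in $\langle x(t),y\rangle$. Multiplication by $t^m$ identifies this algebra equivariantly with $k[\Jet\g^*]$.

Note that a $\Jet B$-invariant vector of $V_m$ is $\Jet G$-invariant. Indeed, it is $G$-invariant because $G/B$ is projective, and $G$ and $\Jet B$ generate $\Jet G$.

\subsection{The parabolic free field maps}

\sss Let $P=L\ltimes N_P\supset B$ be a parabolic subgroup. The vertex algebra $\CDO(N_P)$ of chiral differential operators is a $\beta\gamma$-system. Its generators $\gamma^\alpha(z)=\sum\gamma^\alpha_nz^{-n}$ come from $H$-homogeneous coordinates on $N_P$, and have energy and degree $0$. Its generators $\beta_\alpha(z)=\sum\beta_{\alpha,n}z^{-n-1}$ have energy and degree $1$. Put
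$$Y_P=N_P\times(\n_P^-)^\perp\simeq T^*N_P\times\fl^*,\qquad \mu_P:Y_P\to\g^*,\quad(n,\xi)\mapsto\Ad_n^*\xi.$$

For $P=B$, consider the algebra generated by the $\gamma^\alpha_n$, the $\beta_{\alpha,n}$ and $U_\kappa(\hat\h)$. Let $\sW$ be its completion with respect to the left ideals generated by all modes with large $n$.

The following construction is due to Feigin and Frenkel in characteristic $0$, see \cite[Ch.~6]{F}. Over $\Z[1/2]$ it is in \cite[\S\S3.6, 4.2--4.4]{DL}.

\begin{Prop}\label{P:ffr}
There are homomorphisms of filtered, energy graded vertex algebras $\ffr_P:V_\kappa(\g)\to\CDO(N_P)\otimes V_\kappa(\fl)$ with the following properties.
\begin{enumerate}
\item The map $\gr\ffr_P$ is the pullback along $\Jet\mu_P$.
\item The product map $N_P\times(N\cap L)\to N$ gives an isomorphism $\CDO(N)\simeq\CDO(N_P)\otimes\CDO(N\cap L)$, and $\ffr_B=(\mathrm{id}\otimes\ffr_{B\cap L})\circ\ffr_P$.
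\item The map $\ffr_B$ is $\Jet B$-equivariant, and the induced homomorphism $\Ffr:\tU_\kappa(\hat\g)\to\sW$ is $\Loop B$-equivariant. Here $\Loop N$ acts only on the first tensor factor, by left translations, and $\Loop H$ acts on both factors.
\item The algebra $\CDO(N)$ contains a $\Jet N$-invariant copy of the affine vertex algebra of $\n$. The symbols of its generators $y^R$, $y\in\n$, are the coordinates on the summand $\n^*$ of $(\n^-)^\perp=\n^*\oplus\h^*$.
\end{enumerate}
\end{Prop}

By weight considerations, $\Loop H$ multiplies the fields $\gamma^\alpha(z)$, $\beta_\alpha(z)$, $e_\alpha^R(z)$ by the corresponding characters. For the same reason, $\ffr_B(y_{-1})=y^D\otimes1+1\otimes y_{-1}$ for $y\in\h$, with $y^D\in\CDO(N)$.

In \cite{DL} levels are written in terms of trace forms. This is no restriction in characteristic $0$, and the formulas remain integral for all levels in our sense. Indeed, $\ffr_P(x_{-1})$ is an integral lift of its symbol plus a one-form on $N_P$. For $e\in\n_P$ the element $\ffr_P(e_{-1})$ is integral and independent of the level. The identity $\ffr_P(e_{-1})_{(1)}\ffr_P(x_{-1})=(\kappa-\frac12\kappa_\g)(e,x)$ then shows that the one-form takes integral values on the invariant vector fields.

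\sss Let $W_{P,m}$ be the $\CDO(N_P)\otimes V_\kappa(\fl)$-module generated by a vector $\one$ with the relations
$$\gamma^\alpha_n\one=0\quad(n>0),\qquad\beta_{\alpha,n}\one=y_n\one=0\quad(n\geqslant m,\ y\in\fl).$$
It is the tensor product of a $\CDO(N_P)$-module and $V_m(\fl)$. By normal ordering, the relations are equivalent to the following coordinate free condition: for each $a$ of energy $d\leqslant1$, the series $Y(a,z)\one$ has a pole of order at most $md$.

This condition is preserved by graded homomorphisms and by the action of arc groups. So we obtain filtered maps
\begin{equation}\label{eq:chain}
V_m\longrightarrow W_{P,m}\longrightarrow W_{B,m}.
\end{equation}
Their composition, again denoted by $\ffr_B$, is $\Jet B$-equivariant. We have $\gr W_{P,m}=k[\Jet N_P\times t^{-m}\Jet(\n_P^-)^\perp]$, and $\mu_P$ is linear in the second argument. So, after multiplication by $t^m$, the associated graded of \eqref{eq:chain} is
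\begin{equation}\label{eq:grchain}
k[\Jet\g^*]\longrightarrow k[\Jet Y_P]\longrightarrow k[\Jet Y_B].
\end{equation}
Here $Y_B\to Y_P$ is the unique map that covers $N\to N_P$ and commutes with the maps to $\g^*$.

\section{The intersection theorem}\label{S:intersection}

\subsection{Descent for arc spaces}

\begin{Lem}\label{L:descent}
Let $Y\to Y_i\to X$, $i\in I\neq\varnothing$, be generically \'etale morphisms of affine spaces, with the composition independent of $i$. Suppose that
\begin{enumerate}
\item[(a)] $\bigcap_ik(Y_i)=k(X)$ inside $k(Y)$;
\item[(b)] every prime divisor in $X$ meets the image of the \'etale locus $Y_i^\circ$ of $Y_i\to X$, for some $i$.
\end{enumerate}
Then the pullbacks $k[\Jet X]\to k[\Jet Y_i]\to k[\Jet Y]$ are injective, and $k[\Jet X]=\bigcap_ik[\Jet Y_i]$.
\end{Lem}

\begin{proof}
Write $k[\Jet X]=k[X]\otimes E$, where $E$ is the polynomial algebra in the higher jet coordinates. If $X'\to X$ is \'etale, then $\Jet X'=X'\times_X\Jet X$. Restricting to the \'etale loci, we see that all our algebras embed into $k(Y)\otimes E$, and that $k[\Jet Y_i]\subset k[Y_i^\circ]\otimes E$.

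Expand an element of $\bigcap_ik[\Jet Y_i]$ in a basis of $E$. Every coefficient lies in $k[Y_i^\circ]$ for all $i$, and hence in $k(X)$ by (a). It is regular on the image of each $Y_i^\circ$ by faithful flatness. By (b) it has no poles.
\end{proof}

We will use the lemma in the following form.

\begin{Cor}\label{C:filtered}
Let $M\to M_i\to M'$ be filtered maps of vector spaces with exhaustive $\Z_{\geqslant0}$-filtrations, with the composition independent of $i$. Suppose that their associated graded maps are the pullbacks of Lemma \ref{L:descent}. Then the maps are injective and preserve degrees, and $M=\bigcap_iM_i$.
\end{Cor}

\begin{proof}
The first two claims follow from the injectivity on symbols. They show that the symbol of any $w\in\bigcap_iM_i$ lies in $\bigcap_i\gr M_i=\gr M$. Subtract from $w$ an element of $M$ with this symbol, and use induction on the degree.
\end{proof}

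\subsection{Grothendieck resolutions}\label{SS:groth}

\sss Identify $\g^*$ with $\g$ via $\kappa$. Then $Y_P=N_P\times\fp^-$ is the big cell in $\tilde\g_P:=G\times^{P^-}\fp^-$, and $\mu_P$ is the restriction of the action map $\tilde\g_P\to\g$.

Let $\g^{rs}$ be the open set of conjugates of elements of $\h$ on which no root vanishes. The preimage of $\g^{rs}$ in $\tilde\g_B$ is $G/H\times(\h\cap\g^{rs})$. It is a $W$-torsor over $\g^{rs}$, and its quotient by the simple reflection $s_i$ is the preimage of $\g^{rs}$ in $\tilde\g_{P_i}$.

Call $x\in\g$ \emph{mild} if its semisimple part is conjugate to an element of $\h$ killed by at most one positive root. By Lemma \ref{L:roots}, the points of $\tilde\g_B$ with non-mild image form a subset of codimension at least $2$. Since $\tilde\g_B\to\g$ is surjective, so do the non-mild elements of $\g$.

Every root is conjugate to a simple one. So, if $I\neq\varnothing$, a mild element is conjugate to some $x\in\fl_i$ such that $\operatorname{ad}x$ is invertible on $\g/\fl_i$. Computing the differential, we see that $\tilde\g_{P_i}\to\g$ is \'etale at the point $(1,x)$.

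\sss Let $\chi$ be a sum of nonzero root vectors, one for each negative simple root. Put $S=\chi+\fb$ and $Y'_P=N_P\times(S\cap\fp^-)$.

\begin{Lem}\label{L:geometry}
If $I\neq\varnothing$, both $Y_B\to Y_{P_i}\to\g$ and $Y'_B\to Y'_{P_i}\to S$ satisfy the hypotheses of Lemma \ref{L:descent}.
\end{Lem}

\begin{proof}
For the first family, (a) holds because the $s_i$ generate $W$. To check (b), let $D\subset\g$ be a prime divisor. Suppose that $D$ contains an element $\Ad_gx$ with $x\in\h\cap\g^{rs}$. Its preimages in $\tilde\g_B$ lie over the points $gwB^-$, $w\in W$. One of these points is in the big cell, since $G=\bigcup_wNB^-w^{-1}$. This gives (b) for $D$. Otherwise $D$ is a component of $\g\setminus\g^{rs}$, so it is $G$-stable. It contains a mild element, and hence an element $x\in\fl_i$ as above. Then $(1,x)\in Y_{P_i}^\circ$.

For the second family, we claim that $Y'_P=\tilde\g_P\times_\g S$. Suppose that $x\in S$ lies in $\Ad_{nw}\fb^-$, with $n\in N$, $w\in W$. Then $\Ad_n^{-1}x\in S\cap\Ad_w\fb^-$. So $\Ad_w\fb^-$ contains all negative simple root spaces, and $w=1$. Hence the preimage of $S$ in $\tilde\g_B$ lies in the big cell. The same holds for $\tilde\g_P$, since $\tilde\g_B\to\tilde\g_P$ is surjective. As $S$ is $N$-stable, the claim follows.

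Thus $Y'_B=N\times(\chi+\h)$ is irreducible, has the same dimension as $S$, surjects onto $S$, and is a $W$-torsor over $S\cap\g^{rs}$. This gives (a). By Lemma \ref{L:roots}, the non-mild elements have codimension at least $2$ in $S$. Each mild element is in the image of the \'etale locus of some $\tilde\g_{P_i}\to\g$. So (b) follows by base change.
\end{proof}

\subsection{Main result}

\begin{Thm}\label{T:intersection}
For every $m\geqslant0$, the maps \eqref{eq:chain} are injective and preserve degrees. If $G$ is not a torus, then $V_m=\bigcap_{i\in I}W_{P_i,m}$ inside $W_{B,m}$. In particular,
$$V_\kappa(\g)=\bigcap_{i\in I}\CDO(N_{P_i})\otimes V_\kappa(\fl_i).$$
\end{Thm}

\begin{proof}
The maps in \eqref{eq:grchain} are injective, because $Y_B\to Y_P\to\g^*$ are generically \'etale. The rest follows from Lemma \ref{L:geometry} and Corollary \ref{C:filtered}.
\end{proof}

\subsection{Opers and the Miura map}\label{SS:opers}

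\sss Put $\lambda=\ck^p-\ck$, a possibly degenerate level for $\check G$. Let $\check e_{\pm i}$ be Chevalley generators of $\check\g$, so that $[\check e_i,\check e_{-i}]=\alpha_i\in\check\h=\h^*$. Let $\chi\in\check\g^*$ take the value $1$ on each $\check e_i$ and vanish on $\check\h$ and on the other root spaces. Put $S=\chi+\check\n^\perp$. Via $\ck$, this is the space $\chi+\check\fb$ of Section \ref{SS:groth} for $\check G$.

In this section arcs and loops are taken in the variable $s$, and a prime denotes $d/ds$. The group $\Loop\check N$ acts on $\Loop S$ by gauge transformations:
$$g\cdot A=\Ad^*_gA-\lambda(g'g^{-1},\cdot).$$
The spaces of $\lambda$-opers on $\D^{(1)}$ and $\D^{\times(1)}$ are the quotients $\Jet S/\Jet\check N$ and $\Loop S/\Loop\check N$. Their algebras of functions are the algebras of invariants. For $p$ larger than the Coxeter number this is the description in \cite[\S12.4]{DL}.

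A change of coordinate $\psi$ acts by pullback followed by the gauge transformation by $\rho(\psi')$, where $\rho\in\check\h$ is the half sum of the positive roots of $G$. On the elements $\chi+A$ with $A\in\check\h^*(\!(s)\!)$, this gives
\begin{equation}\label{eq:coordA}
A\mapsto\psi'A(\psi)-\lambda(\rho,\cdot)\,\psi''/\psi'.
\end{equation}

\sss Let $\check\g=\bigoplus\check\g_j$ be the grading by height. Let $S_m$ consist of the elements $\chi+\sum_{j\geqslant0}A_j$ with $A_j\in s^{-m(j+1)}\check\g_j[[s]]$. Let $\check N_m\subset\Loop\check N$ be the subgroup where a root coordinate of height $j$ has a pole of order at most $mj$. The group $\check N_m$ preserves $S_m$. So the functions on opers on $\D^{(1)}$ and $\D^{\times(1)}$ are
$$k[S_0]^{\check N_0}\qquad\text{and}\qquad\varprojlim k[S_m]^{\check N_m}.$$

Let $\sC_m$ be the algebra of functions of $A\in s^{-m}\check\h^*[[s]]$. Restriction to the elements $\chi+A$ gives the \emph{Miura map} $k[S_m]^{\check N_m}\to\sC_m$. Denote its image by $\sA_m$. Let $\sA^i_m\subset\sC_m$ be the subalgebra generated by the coefficients of the series $\langle A,\mu\rangle$, $\mu\in\ker\check\alpha_i$, and of the series
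\begin{equation}\label{eq:miura}
\tfrac14a^2+\tfrac12\ell a',\qquad\text{where }a=\langle A,\alpha_i\rangle,\quad\ell=\lambda(\check e_i,\check e_{-i})=c_{\alpha_i}^{-p}-c_{\alpha_i}^{-1}.
\end{equation}

\begin{Prop}\label{P:miura}
The Miura map is injective, and $\sA_m=\bigcap_{i\in I}\sA^i_m$.
\end{Prop}

\begin{proof}
We may assume $I\neq\varnothing$. For a parabolic $P\supset\check B$ of $\check G$, put
$$Y'_{P,m}=(\check N_m\cap\Loop N_P)\times(S_m\cap\Loop\fp^-).$$
The gauge action gives maps $Y'_{\check B,m}\to Y'_{\check P_i,m}\to S_m$.

Give degree $j+1$ to the coefficients of $A_j$, and degree $j$ to the coefficients of a root coordinate of height $j$. Then the pullbacks are filtered, and the term $g'g^{-1}$ does not contribute to the associated graded maps. Multiply each coordinate series of degree $d$ by $s^{md}$. This identifies the associated graded maps with the pullbacks along the arcs of $Y'_{\check B}\to Y'_{\check P_i}\to S$. So Lemma \ref{L:geometry} for $\check G$ and Corollary \ref{C:filtered} give
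$$k[S_m]=\bigcap_ik[Y'_{\check P_i,m}]\quad\text{inside}\quad k[Y'_{\check B,m}]=k[\check N_m]\otimes\sC_m.$$

Now take $\check N_m$-invariants, that is, intersect with $1\otimes\sC_m$. On the left we get $k[S_m]^{\check N_m}$, embedded by the Miura map. On the right, the $i$th term gives the functions on $S_m\cap\Loop\check\fp_i^-$ that are invariant under the $i$th root subgroup.

Coordinates on $S_m\cap\Loop\check\fp_i^-$ are $a$, $y=\langle A,\check e_{-i}\rangle$ and the $\langle A,\mu\rangle$ with $\mu\in\ker\check\alpha_i$. The element $\exp(v\check e_i)$ fixes the last ones and acts by
$$a\mapsto a+2v,\qquad y\mapsto y-va-v^2-\ell v'.$$
The unique choice $v=-a/2$ makes $a$ zero. So the invariants are generated by the coefficients of the $\langle A,\mu\rangle$ and of $y+\frac14a^2+\frac12\ell a'$. Their restrictions to $y=0$ generate $\sA_m^i$.
\end{proof}

\section{The Harish-Chandra center}\label{S:HC}

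\subsection{The abelian case}

\sss For a series $x(t)=\sum x^{(j)}t^j$ with values in a vector space defined over $\F_p$, put
$$Fx=\sum\Fr(x^{(j)})s^j,\qquad Cx=\sum x^{(pj+p-1)}s^j.$$
So $C$ is the Cartier operator on $x(t)dt$. For scalar series we have $C(x^py)=Fx\cdot Cy$.

Let $b(t)$ be the $\h^*$-valued series with $\langle b(t),y\rangle=\sum y_nt^{-n-1}$ for $y\in\h$. The coefficients of $Fb$ and $Cb$ are combinations of the elements $y_n^p$ and $y_{pn}$, so they are central in $U_\kappa(\hat\h)$. View $\ck$ as a map $\h^*\to\h=\check\h^*$, and put
$$A=C(\ck b)-F(\ck b),\qquad u=Fb-Cb,\qquad\theta=1-\kappa^p\kappa^{-1}\in\operatorname{End}(\h^*)^W.$$
The operator $\theta$ is invertible if and only if $\kappa^p-\kappa$ is nondegenerate. We have
\begin{equation}\label{eq:Au}
-\kappa^pA=u+\theta\,Cb.
\end{equation}

In $V_m(\h)$, the series $A$ has a pole of order at most $m$, and its remaining coefficients have algebraically independent symbols, which are $p$th powers. We use $A$ to embed $\sC_m$ into $V_m(\h)$.

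\begin{Lem}\label{L:torus}
We have $V_\kappa(\h)^{\Jet H}=\sC_0$ and $\tU_\kappa(\hat\h)^{\Loop H}=\varprojlim\sC_m$.
\end{Lem}

The first equality is in \cite[\S6.3]{DL}, and the second is announced in \cite[\S1.4]{DL}. We prove both.

\begin{proof}
Normal ordering identifies $V_m(\h)$ with the functions of $\ck b\in t^{-m}\h[[t]]$. An element $g\in\Loop H$ then acts by the translation by $\pm d\log g$. Logarithmic derivatives are killed by $C-F$, so $A$ is invariant.

The map $C-F:t^{-m}\h[[t]]\to s^{-m}\h[[s]]$ is a homomorphism of group schemes. It is faithfully flat, since the leading terms of its coordinates are $p$th powers of coordinates. So $\sC_m$ is the algebra of functions invariant under its kernel. It remains to see that every $R$-point $x$ of the kernel is a logarithmic derivative, of an arc if $m=0$.

We may assume $\dim\h=1$. Write $x\,dt=\sum x_jt^j\,dt/t$, so that $x_{pj}=x_j^p$ for all $j$. Then $x_0$ lies in $\F_p$ locally on $R$, and the $x_j$ with $j<0$ are nilpotent. Let $\mathsf E$ be the Artin--Hasse exponential. It satisfies
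$$d\log\mathsf E(x_jt^j)=j\sum_{e\geqslant0}x_j^{p^e}t^{jp^e}\,dt/t.$$
Hence $x\,dt$ is the logarithmic derivative of $t^{x_0}\prod_{p\nmid j}\mathsf E(x_jt^j)^{1/j}$, where the exponents are lifted from $\F_p$ to $\Z$. If $m=0$, only $j>0$ occur.
\end{proof}

\subsection{Invariants and the free field realization}

\sss Let $\sB\subset\sW$ be the closure of the subalgebra generated by $U_\kappa(\hat\h)$, the central elements $(\gamma^\alpha_n)^p$, and the modes of the $y^R$, $y\in\n$. Part (2) of the next lemma is for use in Section \ref{S:center}.

\begin{Lem}\label{L:invariants}
\begin{enumerate}
\item We have $W_{B,m}^{\Jet N\rtimes H}=1\otimes V_m(\h)$ and $\sW^{\Loop N\rtimes H}=1\otimes\tU_\kappa(\hat\h)$.
\item The invariants of the Lie algebra $\Loop\n$ in $\sW$ lie in $\sB$.
\end{enumerate}
\end{Lem}

\begin{proof}
We have $\gr W_{B,m}=k[\Jet N]\otimes k[\Jet\n^*]\otimes k[\Jet\h^*]$, and $\Jet N$ acts by translations on the first factor. The invariants of $\Jet N\rtimes H$ are $k[\Jet\h^*]$. The invariants of the Lie algebra $\Jet\n$ are $k[\Jet N]^p\otimes k[\Jet\n^*]\otimes k[\Jet\h^*]$. All of these are symbols of invariants, lying in $1\otimes V_m(\h)$ and in $\sB\one$, respectively. Induction on the degree gives $W_{B,m}^{\Jet N\rtimes H}=1\otimes V_m(\h)$ and $W_{B,m}^{\Jet\n}=\sB\one$.

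Write $W_{B,m}=\sW/I_m$, and let $\tau=t^{2\check\rho}\in\Loop H$. The element $\tau$ shifts the modes of $\gamma^\alpha$ and $\beta_\alpha$ by $2\hgt\alpha$ in opposite directions. So the left ideals $\tau^jI_m$, for $j\in\Z$ and $m\geqslant1$, form a base of neighborhoods of zero.

Let $w\in\sW$ be fixed by $\Loop N\rtimes H$. Then so is $\tau^{-j}w$. By the first paragraph, $\tau^{-j}w\in\tU_\kappa(\hat\h)+I_m$, and hence $w\in\tU_\kappa(\hat\h)+\tau^jI_m$. As $\tU_\kappa(\hat\h)$ is closed, it contains $w$. The same argument proves (2), because $\sB$ is closed and $\tau$-stable.
\end{proof}

\sss Define
$$\sZ_m(G)=\{\varphi\in\sC_m\mid1\otimes\varphi\in\ffr_B(V_m)\}.$$
If $1\otimes\varphi=\ffr_B(z)$ with $\varphi\in\sC_m$, then $z$ is $\Jet B$-invariant, because $\ffr_B$ is injective and equivariant. So $z$ is $\Jet G$-invariant.

\begin{Prop}\label{P:criterion}
The free field realization restricts to isomorphisms
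$$\HC:V_\kappa(\g)^{\Jet G}\xrightarrow{\sim}\sZ_0(G),\qquad\HC:\tU_\kappa(\hat\g)^{\Loop G}\xrightarrow{\sim}\varprojlim\sZ_m(G).$$
\end{Prop}

\begin{proof}
By Lemmas \ref{L:torus} and \ref{L:invariants}(1), invariants are mapped into the stated targets. Theorem \ref{T:intersection} gives the injectivity, and also shows that the topologies match. The first map is surjective by the remark before the proposition.

An element $\varphi\in\varprojlim\sZ_m(G)$ gives a $\Jet G$-invariant $z\in\tU_\kappa(\hat\g)$ such that $\ffr_B(z_m)=1\otimes\varphi_m$ for all $m$. We show in three steps that $z$ is $\Loop G$-invariant.

{\it Step 1}. For a root $\alpha$, consider the homomorphism $\mathrm{SL}_2\to\Loop G$ whose root subgroups are $\exp(cte_\alpha)$ and $\exp(ct^{-1}e_{-\alpha})$. It maps a Borel subgroup into $\Jet G$. So, for each $m$, the map $g\mapsto(gz)_m$ factors through $\mathbb P^1$ and is constant. Hence this copy of $\mathrm{SL}_2$ fixes $z$. Together with $G$, it generates a subgroup containing $t^{\check\alpha}$. Therefore $z$ is fixed by $\tau$, and so by $\Loop N=\bigcup_j\tau^j(\Jet N)\tau^{-j}$.

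{\it Step 2}. By Step 1 and Lemma \ref{L:invariants}(1), $\Ffr(z)$ lies in $1\otimes\tU_\kappa(\hat\h)$. Hence it equals $1\otimes\varphi$, which is $\Loop H$-invariant. The map $\Ffr$ is injective after any extension of scalars. So $z$ is $\Loop B$-invariant.

{\it Step 3}. The stabilizer of $z$ is a closed subgroup of $\Loop G$ containing $\Jet G$ and $\Loop B$. Let $R$ be a finite dimensional local $k$-algebra. Then $R(\!(t)\!)$ is local, so every element of $G(R(\!(t)\!))$ lies in a $G(k)$-translate of the big cell. Hence $G(R(\!(t)\!))$ is generated by $G(k)$ and $B(R(\!(t)\!))$, and fixes $z$. Thus the stabilizer descends to a closed subfunctor of $\Loop G/\Jet G$ containing all such $R$-points. The affine Grassmannian is of ind-finite type, so this subfunctor is everything.
\end{proof}

\subsection{The case of semisimple rank one}

\begin{Prop}\label{P:rankone}
We have $\sZ_m(L_i)=\sA^i_m$ for all $i\in I$ and $m\geqslant0$.
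\end{Prop}

\begin{proof}
Write $\alpha=\alpha_i$, $c=c_\alpha$ and $\epsilon=1-c^{p-1}$. Since $p>2$, we have an orthogonal decomposition $\fl_i=\mathfrak{sl}_2\oplus\mathfrak z$, where $\mathfrak z=\ker\alpha=\ck(\ker\check\alpha)$. The free field realization of $\fl_i$ is that of $\mathfrak{sl}_2$ tensored with the identity. Put $h=\langle b,\check\alpha\rangle$ and
$$\tilde h=Fh-c^{p-1}Ch=\sum\tilde h_ns^{-n-1}.$$
Then $\langle A,\alpha\rangle=-c^{-p}\tilde h$, so the series \eqref{eq:miura} equals $c^{-2p}(\frac14\tilde h^2-\frac12\epsilon\tilde h')$.

{\it Step 1}. By \cite[Proposition 7.2.2]{DL}, for $p>2$ the affine vertex algebra of $\mathfrak{sl}_2$ contains a $\Jet\mathrm{SL}_2$-invariant vector $X$ of energy $2p$, depending polynomially on $c$. Its symbol is the $p$th power of the Casimir $\frac14h_{-1}^2+e_{-1}f_{-1}$. Explicitly, $X$ is $\epsilon L_{-2}^p|0\rangle$ plus $c^{p-1}$ times the Casimir in the $p$-center, where $L_{-2}$ is the unnormalized Sugawara operator.

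By Lemma \ref{L:torus} we have $\HC(X)=\frac14\tilde h_{-1}^2+\nu\tilde h_{-2}$, where $\nu$ is a polynomial in $c$. Therefore $\Ffr$ sends the field $Y(X,z)$ to $\frac14\tilde h^2+\nu\tilde h'$, evaluated at $s=z^p$.

{\it Step 2}. We claim that $\nu=-\epsilon/2$. This is \cite[Proposition 7.7.1]{DL} up to a sign, so we give the computation in our conventions.

Tensor $\CDO(N)$ with the Fock module on which $h_0$ acts by $\eta$. The generating vector is a highest weight vector of weight $\eta$. The energy zero mode of $X$ acts on it by $\frac14\tilde\eta^2-\nu\tilde\eta$, where $\tilde\eta=\eta^p-c^{p-1}\eta$. Being central, this mode acts by the same scalar on the Verma module of highest weight $\eta$. The Verma module with $\eta=-2$ embeds into the one with $\eta=0$. Hence $\epsilon^2+2\nu\epsilon=0$, and the claim follows because $\nu$ is polynomial in $c$.

So the coefficients of \eqref{eq:miura} lie in the image of $\Ffr$. So do those of $\langle A,\mu\rangle$ for $\mu\in\ker\check\alpha$, as they only involve $\mathfrak z$. Hence $\sA^i_m\subset\sZ_m(L_i)$.

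{\it Step 3}. Conversely, let $1\otimes\varphi=\ffr_B(z)$ with $\varphi\in\sC_m$ and $z\in V_m(\fl_i)$. The symbol $\sigma$ of $z$ is $\Jet L_i$-invariant. By \cite[Theorem 1.1(1)]{ATV} for $\mathrm{SL}_2$, it is a polynomial in the coefficients of the Casimir and of the coordinates on $\mathfrak z^*$. That is, $\sigma\in k[\Jet(\h^*/s_i)]$.

The pullback of $\sigma$ to $\Jet\h^*$ is the symbol of $\varphi$, which is a $p$th power. Since $\h^*\to\h^*/s_i$ is generically \'etale, we get $d\sigma=0$. So $\sigma$ is a polynomial in the $p$th powers of the coefficients above. These $p$th powers restrict to symbols of elements of $\sA^i_m$. We can therefore lower the degree of $\varphi$ by subtracting an element of $\sA^i_m$, and conclude by induction.
\end{proof}

\subsection{Identification of the Harish-Chandra center}

\begin{proof}[Proof of Theorem \ref{T:HC}]
By Proposition \ref{P:ffr}(2), an element $1\otimes\varphi$ lies in $W_{P_i,m}$ if and only if it lies in the image of $V_m(\fl_i)$. So Theorem \ref{T:intersection} and Propositions \ref{P:rankone} and \ref{P:miura} give
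$$\sZ_m(G)=\bigcap_i\sZ_m(L_i)=\bigcap_i\sA_m^i=\sA_m\simeq k[S_m]^{\check N_m}.$$
For a torus all terms are understood as $\sC_m$. Proposition \ref{P:criterion} now gives both isomorphisms.

It remains to check equivariance. The free field realization commutes with a change of coordinate $\psi$, if $\psi$ acts naturally on the first tensor factor and by
$$b\mapsto\psi'b(\psi)+\rho\,\psi''/\psi'$$
on the second. This is classical in characteristic $0$, see \cite[Proposition 6.2.2]{F}. It holds over $\Z[1/2]$ by flatness, see \cite[Corollary 12.1.5 and proof of Proposition 12.6.2]{DL}.

The operators $F$ and $C$ intertwine the pullback of one-forms along $\psi$ with the pullback along its Frobenius twist $\psi^{(1)}$. Both send $d\log\psi'$ to $d\log(\psi^{(1)})'$. Hence $A=\ck\,Cb-\ck^pFb$ transforms by \eqref{eq:coordA} for $\psi^{(1)}$. So the embeddings of both sides into $\sC_0$, respectively $\varprojlim\sC_m$, are equivariant.
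\end{proof}

\subsection{Generators in good characteristic}\label{SS:gens}

Assume \eqref{eq:good} from now on. Its second condition says that the simple coroots are linearly independent in $\h$. Via $\kappa$, the simple roots are then linearly independent in $\h^*$, so \eqref{eq:good} also holds for $\check G$. We use the following results of \cite{R}, for both groups.
\begin{itemize}
\item Restriction is an isomorphism $k[\g^*]^G\simeq k[\h^*]^W$, and stabilizers in $W$ of points of $\h^*$ are generated by reflections \cite[Proposition 2.3.2, proof of Lemma 2.3.3]{R}.
\item There is a graded affine subspace $\Sigma\subset S$ such that $\check N\times\Sigma\to S$ and $\Sigma\to\check\g^*/\!/\check G$ are isomorphisms \cite[Proposition 3.2.1, Theorem 3.2.2]{R}.
\end{itemize}

The gauge map $\check N_m\times(S_m\cap\Loop\Sigma)\to S_m$ is an isomorphism, because it is one on associated graded algebras for the filtration in the proof of Proposition \ref{P:miura}. Let $\check f_j$ be the invariant on $\check\g^*$ given on $\check\h^*$ by $A\mapsto f_j(-\kappa^pA)$. Evaluating $\check f_j$ on the $\Loop\Sigma$-component of an oper gives a series of gauge invariant functions. Let $\mathsf S_j(s)=\sum\mathsf S_{j,n}s^n$ be the corresponding series in $\tU_\kappa(\hat\g)^{\Loop G}$.

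The Miura map sends this series to $\check f_j(A)$ plus terms of polynomial degree less than $d_j$ in the coefficients of $A$. By \eqref{eq:Au}, in every $V_m(\h)$ we have
\begin{equation}\label{eq:HCS}
\HC(\mathsf S_j)=f_j(u+\theta\,Cb)+\big(\text{terms of PBW degree}\leqslant p(d_j-1)\big).
\end{equation}
Since $\ffr_B$ preserves degrees, we obtain the following.

\begin{Cor}\label{C:gens}
If \eqref{eq:good} holds, then $V_\kappa(\g)^{\Jet G}=k[\mathsf S_{j,n}\mid n\geqslant0]$ and $\tU_\kappa(\hat\g)^{\Loop G}=\varprojlim_mk[\mathsf S_{j,n}\mid n\geqslant-md_j]$, with free generators $\mathsf S_{j,n}$ of degree $pd_j$. In particular, the elements of finite degree are dense in $\tU_\kappa(\hat\g)^{\Loop G}$.
\end{Cor}

\section{The entire center}\label{S:center}

\subsection{The Harish-Chandra homomorphism on the center}

Let $\bx(s)$ be the $\g^*$-valued generating series of the $p$-center:
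$$\langle\bx(s),y\rangle=\sum_n\big(y_n^p-(y^{[p]})_{pn}\big)s^{-n-1},\qquad y\in\g_{\F_p}.$$
The symbols of its coefficients generate the subalgebra of $p$th powers in $\gr V_m$. By Jacobson's formula, $g\in\Jet G$ acts on $\bx$ through the coadjoint action of its Frobenius twist, up to adding a series with scalar coefficients. We write $k[Fb,Cb]$ for the algebra generated by the coefficients of $Fb$ and $Cb$.

\begin{Lem}\label{L:HCZ}
The map $\HC$ extends to a continuous homomorphism $Z(\tU_\kappa(\hat\g))\to\tU_\kappa(\hat\h)$ with the following properties.
\begin{enumerate}
\item If $z_m$ has degree at most $e$, then so does $\HC(z)_m$. The degree $e$ part of the latter is the restriction to $t^{-m}\h^*[[t]]$ of that of $z_m$.
\item $\HC(z)_m\in k[Fb,Cb]$.
\item $\HC(\bx)=u$.
\end{enumerate}
\end{Lem}

\begin{proof}
By the PBW theorem, $\sB\one\subset W_{B,m}$ is identified with $k[\Jet N]^p\otimes V_m(\n)\otimes V_m(\h)$. The augmentations of the first two factors give filtered maps to $V_m(\h)$. These assemble into a continuous algebra homomorphism $\varepsilon:\sB\to\tU_\kappa(\hat\h)$.

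A central element $z$ is killed by the Lie algebra $\Loop\fb$. So $\Ffr(z)\in\sB$ by Lemma \ref{L:invariants}(2), and we put $\HC(z)=\varepsilon(\Ffr(z))$. Claim (1) follows from Proposition \ref{P:ffr}(1).

The Lie algebra $\Loop\h$ kills the $(\gamma^\alpha_n)^p$ and acts linearly on the modes of the $y^R$. So it commutes with $\varepsilon$, and hence kills $\HC(z)$. On normally ordered expressions, the modes $y_{-n}$, $y\in\h$, act as $n$ times the partial derivatives in the modes of index $n$. So variables with $p\nmid n$ enter $\HC(z)_m$ only through their $p$th powers. This is (2).

For (3), the components of $\bx$ along root vectors go to zero by $H$-equivariance. For $y\in\h_{\F_p}$ we have
$$\Ffr(y_n^p-y_{pn})=\big((y^D_n)^p-y^D_{pn}\big)+(y_n^p-y_{pn}).$$
The map $\varepsilon$ sends the first summand to a scalar, which can be computed in $W_{B,0}$. There this summand is zero if $n\geqslant0$, and has nonzero energy if $n<0$. So the scalar is zero.
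\end{proof}

\subsection{The algebra of symbols}

Let $\sR\subset k[\Jet\g^*]$ consist of the functions $\sigma$ killed by the Lie algebra $\Jet\g$ and such that $(g\sigma)|_{\Jet\h^*}\in k[Fb,Cb]$ for all $g\in\Jet G(k)$. This algebra does not depend on $\kappa$.

Let $\vartheta$ be a $W$-equivariant linear automorphism of $\h^*$. Let $q^\vartheta_j\in k[\g^*]^G$ be the invariant that restricts to $\langle df_j(\Fr\,b),\vartheta b\rangle$ on $\h^*$. Let $q^\vartheta_{j,n}$ be the coefficient of $s^n$ in $C(q^\vartheta_j(x(t)))$, so that $q^1_{j,n}=q_{j,n}$. On $\Jet\h^*$ we have
\begin{equation}\label{eq:q}
\sum_nq^\vartheta_{j,n}s^n=\langle df_j(Fb),\vartheta\,Cb\rangle.
\end{equation}

\begin{Prop}\label{P:symbols}
The algebra $\sR$ is free over $k[\Jet\g^*]^p$, with basis the restricted monomials in the $q^\vartheta_{j,n}$, $1\leqslant j\leqslant r$, $n\geqslant0$.
\end{Prop}

\begin{proof}
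The $q^\vartheta_{j,n}$ are $\Jet G$-invariant, so they lie in $\sR$ by \eqref{eq:q}. Any $\sigma\in\sR$ is a function on $X=\g^*[t]/(t^{pM})$ for some $M$. The $rM$ elements $q^\vartheta_{j,n}$ with $n<M$ are also functions on $X$. We will refer to them as the $q$'s. Identify $\g^*$ with $\g$, and let $X^{rs}\subset X$ be the open set where $x(0)\in\g^{rs}$.

{\it Step 1}. On $X^{rs}$, the differentials of the $q$'s are linearly independent and their span contains $d\sigma$.

Every point of $X^{rs}$ is $\Jet G$-conjugate to a point $b$ of $\h^*[t]/(t^{pM})$, and $\sR$ is $\Jet G$-stable. So it suffices to check the claim at $b$. The tangent space there is the direct sum of $\Jet\g\cdot b$ and $\h^*[t]/(t^{pM})$. The covector $d\sigma$ vanishes on the first summand and on the kernel of $C$ in the second. These span a subspace of codimension $rM$. The differentials of the $q$'s vanish on it as well.

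On the second summand, these differentials form the map $\delta b\mapsto(\langle df_j(Fb),\vartheta\,C\delta b\rangle)_j$. The constant term of $Fb$ is regular and has trivial stabilizer in $W$, so $\h^*\to\h^*/W$ is \'etale there. Hence the map is surjective onto $(k[s]/(s^M))^r$. The claim follows.

{\it Step 2}. The differentials of the $q$'s are linearly independent outside a subset of codimension $2$.

It is enough to find a point where they are independent on each divisorial component of $X\setminus X^{rs}$. Such a component is the preimage of a $G$-stable prime divisor $D\subset\g\setminus\g^{rs}$. The mild semisimple elements outside $\g^{rs}$ form a subset of codimension $3$. So $D$ contains a mild element that is not semisimple. After conjugation it has the form $x_0=x_s+e_{\alpha_i}$, where $x_s\in\h$ is killed by no root except $\pm\alpha_i$.

We restrict to jets in $\fl_i^*$. Choose coordinates $(y,\zeta)$ on $\fl_i^*/\!/L_i=\h^*/s_i$, where $y$ restricts to $\check\alpha_i^2$ on $\h^*$ and $\zeta$ is an $\F_p$-basis of $\ker\alpha_i$. Write $f_j=\bar f_j(y,\zeta)$. The operator $\vartheta$ acts by a scalar $\vartheta_1\neq0$ on $\alpha_i$, and by an invertible operator $\vartheta_2$ on $\ker\check\alpha_i$. So on $\Jet\fl_i^*$ we have
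$$\sum_nq^\vartheta_{j,n}s^n=2\vartheta_1\frac{\partial\bar f_j}{\partial y}(Fy,F\zeta)\,C\big(y^{(p+1)/2}\big)+\frac{\partial\bar f_j}{\partial\zeta}(Fy,F\zeta)\,\vartheta_2C\zeta.$$
The stabilizer of $\Fr\,x_s$ in $W$ is $\langle s_i\rangle$, so the Jacobian matrix of the $\bar f_j$ is invertible at this point. The series $Fy$ and $F\zeta$ have zero differential. Also, $\fl_i^*\to\fl_i^*/\!/L_i$ is smooth at $x_0$. We are thus reduced to finding $y(t)$ with $y(0)=0$ such that
$$\delta y\mapsto C\big(y^{(p-1)/2}\delta y\big)$$
maps $k[t]/(t^{pM})$ onto $k[s]/(s^M)$. The choice $y=t$ works, because $(p-1)/2\leqslant p-1$.

{\it Step 3}. We finish as in \cite[Theorem 5.4]{S}. Near a point where their differentials are independent, complete the $q$'s to a system of \'etale coordinates. The restricted monomials in these coordinates form a basis of the local ring over its $p$th powers. By Step 1, the derivatives of $\sigma$ in the added coordinates vanish. So $\sigma$ is uniquely a combination of restricted monomials in the $q$'s whose coefficients are $p$th powers of local functions. By uniqueness these functions glue, and by Step 2 they extend to $X$.
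\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{T:center}]
Let $m\geqslant0$ be divisible by $p$, and identify $\gr V_m$ with $k[\Jet\g^*]$. We have $F(t^{-m}x)=s^{-m}Fx$ and $C(t^{-m}x)=s^{-m/p}Cx$. So the identification preserves $k[Fb,Cb]$. It matches the $q^\vartheta_{j,n}$, $n\geqslant-m(d_j-1)-m/p$, with the generators in Proposition \ref{P:symbols}. Note also that symbols are multiplicative on $Z_m$.

{\it Step 1}. We have $\gr Z_m\subset\sR$. Indeed, the symbol of an element of $Z_m$ is killed by $\Jet\g$. The center is $\Jet G$-stable, so the second condition follows from (1) and (2) of Lemma \ref{L:HCZ}.

{\it Step 2}. Suppose that $\theta$ is invertible. Define central elements by
$$\sum_nD'_{j,n}s^n=\mathsf S_j(s)-f_j(\bx(s)).$$
We claim that the image of $D'_{j,n}$ in $V_m$ has symbol $q^\theta_{j,n}$ for $n\geqslant-m(d_j-1)-m/p$.

Put $e=p(d_j-1)$. By \eqref{eq:HCS} and Lemma \ref{L:HCZ}(3), modulo terms of degree at most $e$ we have
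\begin{equation}\label{eq:HCD}
\sum_n\HC(D'_{j,n})s^n\equiv f_j(u+\theta\,Cb)-f_j(u)\equiv\langle df_j(Fb),\theta\,Cb\rangle.
\end{equation}
The coefficients on the right have degree $e+1$.

On the other hand, $\mathsf S_j$ is $\Jet G$-invariant, and $f_j(\bx)$ is invariant modulo terms of degree at most $e$. So the symbol of $D'_{j,n}$ is $\Jet G$-invariant whenever its degree exceeds $e$. A nonzero invariant has nonzero restriction to $\Jet\h^*$, since the conjugates of $\Jet\h^*$ are dense. The claim now follows from Lemma \ref{L:HCZ}(1), \eqref{eq:HCD} and \eqref{eq:q}.

By Step 1 and Proposition \ref{P:symbols}, we get $\gr Z_m=\sR$. Moreover, the restricted monomials in these $D'_{j,n}$ form a basis of $Z_m$ over the image of the $p$-center.

{\it Step 3}. We prove (2). By Step 2, the subalgebra generated by the $p$-center and the Harish-Chandra center surjects onto $Z_m$ for all $m$ divisible by $p$. So it is dense.

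Now let $m=0$. Since $\mathsf S_{j,n}-D'_{j,n}\in Z_{\Fr}$, the restricted monomials $\mathsf S^{\mathbf a}$ in the $\mathsf S_{j,n}$, $n\geqslant0$, are related to those in the $D'_{j,n}$ by a unitriangular transformation. So $Z_0=\bigoplus_{\mathbf a}Z_{\Fr}\mathsf S^{\mathbf a}$. Taking invariants gives $V_\kappa(\g)^{\Jet G}=\bigoplus_{\mathbf a}Z_{\Fr}^{\Jet G}\mathsf S^{\mathbf a}$. Comparing the two decompositions proves (2).

{\it Step 4}. We prove (1) for an arbitrary nondegenerate $\kappa$. Fix an energy. The component of this energy in $Z(V_{c\kappa}(\g))=V_{c\kappa}(\g)^{\Jet\g}$ is the kernel of a linear map on a fixed finite dimensional space, and the map depends polynomially on $c\in k$.

For all but finitely many $c$, the operator $1-c^{p-1}\kappa^p\kappa^{-1}$ is invertible. By Step 2, the kernel then has the same dimension as the corresponding component of $\sR$. At $c=1$ the dimension is at least this, by semicontinuity, and at most this, by Step 1. So $\gr Z_0=\sR$.

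Choose $D_j\in Z_0$ with symbol $q_{j,0}$, and let $D_{j,n}\in Z(\tU_\kappa(\hat\g))$ be the coefficient of $z^{pn}$ in $Y(D_j,z)$. In every $V_m$, the top degree part of this field is the divided derivative $\partial_z^{(p-1)}q_j(x(z))$. By Lucas' theorem, it equals $\sum_nq_{j,n}z^{pn}$. Now (1) follows from Step 1 and Proposition \ref{P:symbols} with $\vartheta=1$.

{\it Step 5}. We prove (3). It is enough to show that some $D_j$ is not in the subalgebra of $Z_0$ generated by $Z_{\Fr}$ and $V_\kappa(\g)^{\Jet G}$. By Lemma \ref{L:HCZ} and \eqref{eq:Au}, $\HC$ maps this subalgebra into the algebra generated by the coefficients of $u$ and $\theta\,Cb$.

The algebra $k[Fb,Cb]\subset V_\kappa(\h)$ is a polynomial ring. Its free generators are the $y_n^p$ with $p\nmid n$ and the $y_{pn}$, where $n<0$ and $y$ runs over an $\F_p$-basis of $\h$. Choose $0\neq\xi\in\ker\theta$. Let $\delta$ be the derivation that sends both $y_{-1}^p$ and $y_{-p}$ to $\langle\xi,y\rangle$ and kills the other generators. Then $\delta(Fb)=\delta(Cb)=\xi$, so $\delta$ kills $u$ and $\theta\,Cb$.

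The symbol of $\HC(D_j)$ is $\langle df_j(Fb),Cb\rangle|_{s=0}$. The derivation $\delta$ lowers degrees, so $\delta(\HC(D_j))$ equals $\langle df_j(Fb),\xi\rangle|_{s=0}$ plus terms of smaller degree. The $df_j$ are generically a basis of $\h$. Hence this element is nonzero for some $j$, which completes the proof.
\end{proof}

\end{document}
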